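\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\np}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Minimal Sections of Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a complex ruled surface over a curve of genus $g$, and let $s$ be the least self-intersection number of a section. We show that if $s\geq 1$ and $V$ has infinitely many minimal sections, then $g\leq \frac{s(s+1)}{2}$, or $V$ is pulled back from a surface with the same property over a curve of smaller genus. This replaces Butler's bound $s(2s-1)$ by the optimal one. The extremal surfaces are exactly the restrictions of the projectivized tangent bundle of $\np^2$ to smooth plane curves. The bound follows from an inequality which holds for every nonlinear family of sections, minimal or not.

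We also show that $V$ has at most $2^{n+1}$ infinitesimally rigid sections of self-intersection $n\geq 0$, whatever the genus. The same bound holds, with multiplicities, for all isolated points at which the Hilbert scheme is a complete intersection. For $n=g-1$ this is Segre's number $2^g$. The bound is attained by minimal sections for every pair $(n,g)$ with $0\leq n\leq g-1$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We treat two questions about the minimal sections of a ruled surface: when are there infinitely many of them, and how many can there be otherwise?

Let $C$ be a smooth projective complex curve of genus $g$, let $E$ be a vector bundle of rank $2$ on $C$, and let $V=P(E)\to C$ be the surface of lines in $E$. A section of $V$ is the same as a line subbundle $A\subset E$, and its self-intersection number is $\deg E-2\deg A$. The least of these numbers is the {\em Segre invariant} $s=s(V)$. The sections which attain it are called {\em minimal}. They correspond to the maximal line subbundles of $E$, and they form a projective scheme $M(V)$.

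The classical results concern the largest values of $s$. By Segre \cite{se} and Nagata \cite{na} one has $s\leq g$. When $s=g$, the scheme $M(V)$ has dimension one \cite{ma}. When $s=g-1$ and $M(V)$ is finite, then
\[
\operatorname{length} M(V)=2^g,
\]
see \cite{se}, \cite{la}, and \cite[\S 5.1]{dko} for the statement with multiplicities. In these two cases $M(V)$ has the expected dimension $s+1-g$. For smaller $s$ the expected dimension is negative, and no enumerative formula describes $M(V)$.

Maruyama \cite{ma} conjectured that $M(V)$ is finite whenever $s\leq g-1$ and $V\neq C\times\np^1$. Lange and Narasimhan \cite{ln} disproved this and analysed the smallest values of $s$. One source of counterexamples is base change: a surface with $s=g$ can be pulled back to a curve of much larger genus. Butler \cite{bu} proved that base change accounts for all counterexamples with
\[
g>s(2s-1).
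\]
We know of no later improvement of this bound. Our first main result gives the exact threshold and determines the surfaces which lie on it.

\begin{thm}\label{thm:A}
Let $V\to C$ be a ruled surface with $s(V)\geq 1$ and with infinitely many minimal sections. Then there exist a finite morphism $\rho:C\to C_0$ of smooth curves and a ruled surface $V_0\to C_0$ with infinitely many minimal sections such that, with $s_0:=s(V_0)$,
\[
V\cong V_0\times_{C_0}C,\qquad s(V)=s_0\deg\rho,\qquad s_0\leq g(C_0)\leq \frac{s_0(s_0+1)}{2}.
\]
The last inequality is an equality if and only if $C_0$ is a smooth plane curve of degree $s_0+2$ and $V_0\cong P(T_{\np^2}|_{C_0})$.
\end{thm}

The theorem and its proof have the following consequences:
\begin{itemize}
\item[I)] Butler's conclusion holds for $g>\frac{s(s+1)}{2}$, and for every $s\geq 1$ it fails for $g=\frac{s(s+1)}{2}$ (Prop.~\ref{prop:plane}).
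\item[II)] If $s$ is prime and $g>\frac{s(s+1)}{2}$, then the surfaces with infinitely many minimal sections are exactly the pull-backs, under covers of degree $s$, of elliptic ruled surfaces with invariant $1$ (Prop.~\ref{prop:prime}).
\item[III)] If $C$ is not a cover of degree $\geq 2$ of an irrational curve, and $g>\frac{n(n+1)}{2}$, then on every ruled surface over $C$ the sections of self-intersection $n$ lie in finitely many linear systems (Cor.~\ref{cor:linear}).
\end{itemize}

To prove the theorem, we regard a family of sections parametrized by a curve $B$ as a family of pencils on $B$ parametrized by $C$. The cross-ratios of four sections then supply enough rational functions on $C$ for a count in the manner of Castelnuovo. Abramovich and Harris \cite{ah} and Kadets and Vogt \cite{kv} use Castelnuovo's method in a similar way for divisors parametrized by an abelian variety. In the extremal case we use Schreieder's theorem \cite{sc} on curve summands of theta divisors.

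We now turn to the second question. Let $\Hilb^n_V$ be the Hilbert scheme of effective divisors on $V$ of fibre degree $1$ and self-intersection $n$, so that $M(V)=\Hilb^s_V$. Write the local ring of an isolated point as $R/I$ with $R$ regular. The {\em defect} of the point is the minimal number of generators of $I$ minus $\dim R$. It does not depend on the presentation, and it vanishes exactly for complete intersections. In particular it vanishes at every isolated section whose normal bundle $N$ has $h^0(N)\leq 1$.

\begin{thm}\label{thm:B}
Let $V$ be a ruled surface, and let $n,\delta\geq 0$. The isolated points of $\Hilb^n_V$ of defect at most $\delta$ have total length at most $2^{n+1+\delta}$. In particular, $V$ has at most
\[
2^{n+1}
\]
sections of self-intersection $n$ with $H^0(N)=0$.
\end{thm}

Thus Segre's number, written as $2^{s+1}$, is an upper bound in every genus. It is optimal in every genus as well: for $0\leq s\leq g-1$, each hyperelliptic curve of genus $g$ carries a ruled surface with invariant $s$ for which $M(V)$ consists of $2^{s+1}$ reduced points (Prop.~\ref{prop:hyp}). The defect is always at most $g-1-n$, so all the isolated points together have length at most $2^g$. We expect that the term $\delta$ can be omitted from the exponent, but we have not proved this; see Conj.~\ref{conj:defect}.

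\section{Hilbert schemes of sections}

We work over $\nc$. Unless it is a subvariety of a given variety, a curve is smooth, projective and connected. {\em Very general} means outside a countable union of proper closed subsets.

\subsection{Background material}

We use the standard theory of curves \cite{acgh}, and write $W_d\subset\Pic^d_C$ for the locus of effective classes. A curve has only countably many quotients of positive genus. For genus $\geq 2$ this is the theorem of de Franchis and Severi, and quotients of genus $1$ correspond to quotients of the Jacobian.

\begin{thm}[Schreieder]\label{thm:sch}
Let $C$ be a curve of genus $g\geq 2$. Suppose that $W_{g-1}=X+Y$, where $X$ and $Y$ are irreducible subvarieties of $\Pic_C$ of dimensions $1$ and $g-2$. Then $X$ is a translate of $W_1$ or of $-W_1$.
\end{thm}
\begin{proof}
By \cite[Thm.~1]{sc}, the curve $X$ is smooth, and there is an isomorphism of the polarized Jacobians of $C$ and $X$ which carries $X$ to an Abel-Jacobi curve. By Torelli's theorem this isomorphism is induced, up to sign, by an isomorphism of the curves.
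\end{proof}

The pull-back of a semistable bundle under a finite morphism of curves is semistable \cite[Lemma 6.4.12]{laz}. If $E$ is semistable of rank $2$ and $f$ is the class of a fibre of $P(E)$, then
\begin{equation}\label{eq:nef}
c_1(\OO(1))-\mu(E^\vee)f
\end{equation}
is nef and has square zero \cite[\S 1.5.A]{laz}. Here $\mu$ is the slope, and $\OO(-1)$ is the tautological subbundle. The next lemma is known, see \cite{bp}; we include the short argument.

\begin{lem}\label{lem:desc}
Let $\rho:C\to C_0$ be a finite morphism of curves which is surjective on fundamental groups, and let $W$ be a semistable bundle on $C_0$. Every stable subsheaf of $\rho^*W$ of slope $\mu(\rho^*W)$ is the pull-back of a subsheaf of $W$.
\end{lem}
\begin{proof}
Let $G,G'$ be stable bundles on $C_0$ of slope $\mu(W)$. By the theorem of Narasimhan and Seshadri \cite{ns} they are projectively unitary flat, and $G^\vee\otimes G'$ is unitary flat. Holomorphic sections of a unitary flat bundle are parallel, so $\Hom(\rho^*G,\rho^*G')=\Hom(G,G')$. In particular $\rho^*G$ is polystable and simple, hence stable. The given subsheaf is therefore isomorphic to $\rho^*G$ for some Jordan-H\"older factor $G$ of $W$.

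Write $\rho_*\OO_C=\OO_{C_0}\oplus T$. We have just shown that $\Hom(G,G'\otimes T)=0$ for every Jordan-H\"older factor $G'$ of $W$. Hence $\Hom(G,W\otimes T)=0$, and every morphism $\rho^*G\to\rho^*W$ is a pull-back.
\end{proof}

\subsection{Local equations}

Let $V=P(E)$ be a ruled surface over $C$, and put $a:=\frac12(\deg E-n)$. An effective divisor of fibre degree $1$ and self-intersection $n$ is the same as an invertible subsheaf $A\subset E$ of degree $a$, and it is a section exactly when $A$ is a subbundle. In this way $\Hilb^n_V$ is a Quot scheme of $E$. Two such divisors are linearly equivalent if and only if the subsheaves are isomorphic. Two distinct sections $A,A'$ meet over the zero divisor of $A\otimes A'\to\det E$, which has degree $n$. The tangent space of $\Hilb^n_V$ at a section is $H^0(N)$, where $N=\det E\otimes A^{-2}$ is the normal bundle.

Fix a Poincar\'e bundle $\cP$ on $C\times\Pic^a_C$.

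\begin{lem}\label{lem:local}
Let $A$ be an isolated point of $\Hilb^n_V$, and let $R$ be the local ring of $\Pic^a_C$ at $[A]$. Then $A$ is a subbundle with $h^0(E\otimes A^{-1})=1$. Over $R$ and over every $R$-algebra, the cohomology of $E\otimes\cP^{-1}$ is computed by a complex
\[
R\stackrel{e}{\longrightarrow}R^h,\qquad h=2g-1-n,
\]
and the local ring of $\Hilb^n_V$ at $A$ is $R/(e_1,\ldots,e_h)$. In particular $n\leq g-1$, and the defect of $A$ is at most $g-1-n$.
\end{lem}
\begin{proof}
A zero of $A\to E$ could be moved, and two independent maps $A\to E$ would span a pencil. This proves the first claim, and Riemann-Roch gives $h^1(E\otimes A^{-1})=h$. If a complex $K^0\to K^1$ of free modules computes the cohomology of $E\otimes\cP^{-1}$ universally, then the Hilbert scheme is the zero scheme of $\OO(-1)\to K^1$ in $P(K^0)$; see \cite[\S 3.3]{dko}. Take a minimal such complex, so that $K^0=R$ and $K^1=R^h$. The last claims hold because $\dim R=g$ and $R/(e)$ is Artinian.
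\end{proof}

\section{Curves of pencils}

In this section $B$ is a curve, and $d\geq 2$ is an integer.

\subsection{The index}

Let $G_d(B)$ be the variety of base point free pencils of degree $d$ on $B$. We view a point of $G_d(B)$ as a morphism $\chi:B\to\np^1$, defined up to automorphisms of $\np^1$. The fibre product $B\times_{\np^1}B$ is a reduced divisor on $B\times B$, which we write as
\[
\Delta+Y_\chi,
\]
where $\Delta$ is the diagonal. The curve $Y_\chi$ is nonempty, and it is finite over both factors.

We call $\chi$ {\em indecomposable} if it is not a composition of two morphisms of curves of degree $\geq 2$. If $\chi\neq\chi'$ are indecomposable, then $(\chi,\chi')$ maps $B$ birationally onto its image, and therefore
\begin{equation}\label{eq:finite}
Y_\chi\cap Y_{\chi'}\ \text{ is finite.}
\end{equation}

\begin{dfn}
A {\em curve of pencils} on $B$ is the smooth projective model $\Gamma$ of an irreducible curve in $G_d(B)$ whose very general member is indecomposable.
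\end{dfn}

Let $\Gamma$ be a curve of pencils. Write $\chi_x$ and $Y_x$ for the objects attached to a general point $x\in\Gamma$. Choose a line bundle on $\Gamma\times B$ with two sections $\sigma_0,\sigma_1$ which, for general $x$, have no common zero on $\{x\}\times B$ and define $\chi_x$. Put
\[
[b,b'](x):=\sigma_0(x,b)\sigma_1(x,b')-\sigma_1(x,b)\sigma_0(x,b').
\]
This is a section of a line bundle on $\Gamma\times B\times B$, and its divisor has the form
\[
(Z\times B\times B)+(\Gamma\times\Delta)+\cD.
\]
Here $Z$ is an effective divisor on $\Gamma$, all components of $\cD$ dominate $\Gamma$, and the fibre of $\cD$ over a general point $x$ is $Y_x$. Hence $\cD$ is reduced, and by \eqref{eq:finite} each of its components dominates $B\times B$.

\begin{dfn}
The {\em index} of $\Gamma$ is the degree $\nu\geq 1$ of $\cD\to B\times B$. The fibre of $\cD$ over a general point $P\in B\times B$ is denoted by $D_P$.
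\end{dfn}

For very general $P$, the divisor $D_P$ consists of $\nu$ distinct points of $\Gamma$, and it avoids any given countable set. In particular its points lie outside $Z$, and they define $\nu$ distinct indecomposable pencils.

\subsection{A Castelnuovo bound}

\begin{lem}\label{lem:res}
Let $P\in B\times B$ be very general, write $D_P=x_1+\ldots+x_\nu$, and trivialize $K_\Gamma$ at these points. There exist linearly independent rational functions $\Phi_1,\ldots,\Phi_\nu$ on $B\times B$ with the following property: if $P'$ is very general and $\omega\in H^0(K_\Gamma)$ vanishes on $D_{P'}$, then
\[
\sum_{j=1}^\nu \Phi_j(P')\,\omega(x_j)=0.
\]
\end{lem}
\begin{proof}
Let $P=(b,b')$ and $P'=(c,c')$. The cross-ratio
\[
r:=\frac{[c,b]\,[c',b']}{[c,c']\,[b,b']}
\]
is a rational function on $\Gamma$. The numerator vanishes on $2Z$, and the denominator has divisor $2Z+D_{P'}+D_P$. The divisors $D_P$ and $D_{P'}$ are disjoint, so $r\omega$ has at most simple poles, and they lie on $D_P$.

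Since $\chi_{x_j}(b)=\chi_{x_j}(b')$, we can represent $\chi_{x_j}$ by a rational function $t_j$ on $B$ with poles at $b$ and $b'$. Change $\sigma_0,\sigma_1$ by a constant matrix so that $t_j=\sigma_0/\sigma_1$ on $\{x_j\}\times B$; this does not affect $r$. At the point $x_j$ we then have
\[
\frac{[c,b]\,[c',b']}{[c,c']}=\frac{\sigma_0(b)\,\sigma_0(b')}{t_j(c)-t_j(c')}.
\]
Hence the residue of $r\omega$ at $x_j$ is $\Phi_j(P')\omega(x_j)$, where
\[
\Phi_j(c,c')=\frac{\kappa_j}{t_j(c)-t_j(c')}
\]
and $\kappa_j\neq 0$ does not depend on $P'$. The residue theorem gives the relation. The polar divisor of $\Phi_j$ is $\Delta+Y_{x_j}$. By \eqref{eq:finite}, no other $\Phi_l$ has a pole along a component of $Y_{x_j}$, so the functions are linearly independent.
\end{proof}

\begin{prop}\label{prop:cast}
A curve of pencils of index $\nu$ has genus
\[
g(\Gamma)\leq\frac{\nu(\nu+1)}{2}.
\]
If equality holds and $\nu\geq 2$, then:
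\begin{itemize}
\item[i)] $h^0(\OO(D_P))=1$ for general $P$;
\item[ii)] $h^0(K_\Gamma(-D_{P_0}-\ldots-D_{P_{\nu-2}}))>0$ for general $P_0,\ldots,P_{\nu-2}$;
\item[iii)] the differences of the classes $[\OO(D_P)]$ generate an abelian subvariety of $\Pic^0_\Gamma$ of dimension at least $2\nu-1$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $\ell\geq\nu$ with $\ell\nu>2g(\Gamma)-2$. Choose very general points
\[
P_\ell,P_{\ell-1},\ldots,P_0\in B\times B,
\]
one after the other in this order, and put $D_i:=D_{P_i}$. Let $U_i\subset H^0(K_\Gamma)$ be the space of forms which vanish on $D_0+\ldots+D_{i-1}$. Then $U_0=H^0(K_\Gamma)$ and $U_\ell=0$.

Evaluation on $D_i$ embeds $U_i/U_{i+1}$ in $\nc^\nu$. Apply Lemma \ref{lem:res} with $P=P_i$. Each of the points $P_{i-1},\ldots,P_0$ imposes a linear condition on the image. The functions $\Phi_j$ are linearly independent, so each new condition is independent of the preceding ones until the rank $\nu$ is reached. Therefore
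\begin{equation}\label{eq:step}
\dim U_i/U_{i+1}\leq\max\{0,\nu-i\},
\end{equation}
and summation gives the bound.

Suppose that equality holds. Then \eqref{eq:step} is an equality for all $i$. For $i=0$ this gives $h^0(\OO(D_0))=1$ by Riemann-Roch, and summation over $i\geq\nu-1$ gives $\dim U_{\nu-1}=1$. The admissible choices of $(P_0,\ldots,P_{\nu-2})$ are Zariski dense, so i) and ii) follow by semicontinuity.

Let $U'\subset H^0(K_\Gamma)$ be the annihilator of the tangent space of the abelian variety in iii). Near a very general point $P$, the points of $D_P$ are holomorphic functions $x_1,\ldots,x_\nu$ of $P$, and every $\omega\in U'$ satisfies $\sum_j x_j^*\omega=0$. Since $\nu\geq 2$, the map $P\mapsto D_P$ is generically finite by \eqref{eq:finite}. Its differential therefore has rank $2$, and we obtain two independent linear conditions on $(\omega(x_1),\ldots,\omega(x_\nu))$. We repeat the count for $U'$, starting at each step with these two conditions, and find
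\[
\dim U'\leq\sum_{i\geq 0}\max\{0,\nu-2-i\}=\frac{(\nu-1)(\nu-2)}{2}=g(\Gamma)-(2\nu-1).\qedhere
\]
\end{proof}

\begin{rem}
The curves $Y_x$ and the two rulings form a $(\nu+2)$-web on $B\times B$. By Abel's theorem, each holomorphic form on $\Gamma$ defines an abelian relation of this web. The inequality in Prop.~\ref{prop:cast} can therefore also be read as an instance of Bol's bound for the rank of a planar web \cite{pp}. We argue with distinct divisors $D_i$ in order to obtain ii).
\end{rem}

\section{Moving sections}

In this section $V=P(E)$ is a ruled surface over a curve $C$ of genus $g$.

\subsection{A genus inequality}

\begin{dfn}
A {\em curve of sections} of self-intersection $n$ is a curve $B$ with a morphism $B\to\Hilb^n_V$, $b\mapsto A_b$, which is birational onto its image and sends the general point to a section. It is {\em nonlinear} if the class $[A_b]\in\Pic_C$ is not constant.
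\end{dfn}

Let $B$ be a nonlinear curve of sections, let $p:C\times B\to C$ be the projection, and let $\cA\to p^*E$ be the universal subsheaf. This morphism has only finitely many zeros. For all but finitely many $x\in C$ it defines a morphism
\[
\phi_x:B\longrightarrow P(E_x)\qquad\text{with}\qquad \phi_x^*\OO(1)=\cA^{-1}|_{\{x\}\times B}.
\]
Let $m$ be the degree of this line bundle. By the seesaw principle, the map
\begin{eqnarray*}
\tau:C&\longrightarrow&\Pic^m_B\\
x&\longmapsto&[\cA^{-1}|_{\{x\}\times B}]
\end{eqnarray*}
is not constant. Hence $B$ is irrational and $m\geq 2$. We denote by $C'$ the normalization of $\tau(C)$, by $g'\geq 1$ its genus, and by $k$ the degree of $C\to C'$. Up to a line bundle from $C$, the bundle $\cA$ is pulled back from $C'\times B$.

\begin{thm}\label{thm:ineq}
For every nonlinear curve of sections of self-intersection $n$ we have
\[
k\,(g'-1)\leq\frac{n(n+1)}{2}-1.
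\]
\end{thm}
\begin{proof}
The maps $\phi_x$ may be decomposable, so we first pass to a factor. For $d\geq 2$, the set of pairs $(x,\chi)\in C\times G_d(B)$ such that $\phi_x$ factors through $\chi$ is constructible and has finite fibres over $C$. It dominates $C$ for $d=m$. Let $d\geq 2$ be the least value for which it does, and let $\tilde C$ be the smooth projective model of a dominating component. On $\tilde C$ we have
\begin{equation}\label{eq:tau}
\tau(x)=[\chi^*\OO(m/d)],
\end{equation}
so $\chi$ is not constant. Let $\Gamma$ be the smooth projective model of the image of $\tilde C$ in $G_d(B)$.

\smallskip\noindent
{\bf Claim 1:} $\Gamma$ is a curve of pencils.

By the choice of $d$, only finitely many members of $\Gamma$ decompose through a rational curve. Suppose that uncountably many decompose through an irrational curve. Then infinitely many $\phi_x$ factor through one and the same morphism $B\to B'$ of degree $\geq 2$. Two sections which lie in a general fibre of $B\to B'$ then agree over infinitely many points of $C$, so they coincide. This is impossible, since $B\to\Hilb^n_V$ is birational onto its image.

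\smallskip
Let $\nu$ be the index of $\Gamma$. By \eqref{eq:tau}, the composition $\tilde C\to C\to C'$ factors through $\Gamma$. Denote the degrees of $\tilde C\to C$, $\tilde C\to\Gamma$ and $\Gamma\to C'$ by $k_0$, $k_1$ and $k_2$, so that $k_0k=k_1k_2$.

\smallskip\noindent
{\bf Claim 2:} $k_1\nu\leq n$.

Let $P=(b,b')$ be very general. The preimage of $D_P$ in $\tilde C$ consists of $k_1\nu$ distinct pairs $(x,\chi)$. For each of them $\phi_x(b)=\phi_x(b')$, so the sections $A_b$ and $A_{b'}$ meet over $x$. It remains to see that these points $x$ are distinct. If $(x,\chi)$ and $(x,\chi')$ both occur, then $P\in Y_\chi\cap Y_{\chi'}$. By \eqref{eq:finite}, such intersections are finite for very general $x$, and hence for all $x$ outside a finite set, which our points avoid. As $x$ varies they sweep out a set of dimension at most one, and this set does not contain $P$.

\smallskip
The Hurwitz formula, Prop.~\ref{prop:cast} and Claim 2 now give
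\begin{equation}\label{eq:chain}
\begin{split}
k(g'-1)&\leq k_0k(g'-1)\leq k_1\,(g(\Gamma)-1)\\
&\leq \frac{k_1\nu(\nu+1)}{2}-k_1\leq\frac{n(n+1)}{2}-1.
\end{split}
\end{equation}
\end{proof}

\begin{cor}\label{cor:linear}
Suppose that $C$ has no morphism of degree $\geq 2$ onto an irrational curve, and that $g>\frac{n(n+1)}{2}$. Then the sections of $V$ of self-intersection $n$ lie in finitely many linear systems.
\end{cor}
\begin{proof}
Otherwise there is a nonlinear curve of sections. It has $k=1$ and $g'=g$, which contradicts Thm.~\ref{thm:ineq}.
\end{proof}

\subsection{The extremal case}

\begin{prop}\label{prop:extremal}
Suppose that $n\geq 2$ and that equality holds in Thm.~\ref{thm:ineq}. Then $C$ is a smooth plane curve of degree $n+2$, and $V\cong P(T_{\np^2}|_C)$.
\end{prop}
\begin{proof}
All terms in \eqref{eq:chain} are equal and positive. Hence $k_0=k_1=1$ and $\nu=n$. We may therefore identify $\Gamma$ with $C$, and we have $g=\frac{n(n+1)}{2}$. For very general $P=(b,b')$, the $n$ points of $D_P$ exhaust the intersection of the two sections, so
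\begin{equation}\label{eq:class}
\OO(D_P)\cong\det E\otimes A_b^{-1}\otimes A_{b'}^{-1}.
\end{equation}

Let $X\subset\Pic_C$ be the curve formed by the classes $[A_b]$. The dimension of $X+\ldots+X$ increases with each summand until it reaches the dimension of the abelian variety generated by $X-X$. By Prop.~\ref{prop:cast}~iii), the sum of $2n-2$ copies of $X$ has dimension $2n-2$. By Prop.~\ref{prop:cast}~ii) and \eqref{eq:class}, the translate of this sum by $K_C\otimes(\det E)^{1-n}$ consists of effective classes. Their degree is
\[
2g-2-n(n-1)=2n-2\leq g-1,
\]
so this translate is $W_{2n-2}$. Adding $W_{g-2n+1}$, we obtain $W_{g-1}=X+Y$ with $Y$ irreducible of dimension $g-2$. By Thm.~\ref{thm:sch} we may twist $E$ so that
\[
A_b\cong\OO(\epsilon\, y(b)),
\]
where $\epsilon=\pm1$ and $y:B\to C$ is surjective. Put $H:=\det E$, and write $y,y'$ for $y(b),y(b')$.

Since the curves $Y_x$ are finite over $B$, we have:
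\begin{itemize}
\item[$(*)$] if $b$ is fixed and very general, then no point of $D_{(b,b')}$ stays fixed as $b'$ varies.
\end{itemize}

Suppose that $\epsilon=-1$. Then $\OO(D_P)\cong H(y+y')$. By Prop.~\ref{prop:cast}~i), this bundle has $h^0=1$ and $h^1=g-n>0$. The points $y,y'$ are general, so they impose independent conditions on $|K_C\otimes H^{-1}|$. This gives $h^0(H)=1$. Hence $y\in D_P$, which contradicts $(*)$.

Thus $\epsilon=1$. Now $H$ has degree $n+2$, and $h^0(H(-y-y'))=1$ for general $y,y'$, so $h^0(H)=3$. A base point of $|H|$, or a second point with the same image in $\np^2$ as $y$, would lie in $D_{(b,b')}$ for all general $b'$. By $(*)$, the system $|H|$ therefore maps $C$ birationally onto a plane curve of degree $n+2$. This curve has arithmetic genus $g$, so it is smooth.

It remains to identify $E$. For general $y$ there is an exact sequence
\[
0\longrightarrow\OO(y)\longrightarrow E\longrightarrow H(-y)\longrightarrow 0,
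\]
which shows $h^0(E)\leq 3$ and provides a section $\sigma_y$ of $E$ vanishing at $y$. Two sections $\sigma_y,\sigma_{y'}$ span the fibre of $E$ at a general point $y''$, so $\sigma_{y''}$ is not a linear combination of them. Hence $h^0(E)=3$, and $H^0(E)$ maps onto $H^0(H(-y))$. It follows that $E$ is generated away from $y$, and therefore everywhere. We obtain an exact sequence
\[
0\longrightarrow H^{-1}\longrightarrow\OO_C^{\oplus 3}\longrightarrow E\longrightarrow 0.
\]
Since $E$ is an extension of line bundles of positive degree, $H^0(E^\vee)=0$. The first map is thus given by a basis of $H^0(H)$, and the sequence is the restricted Euler sequence.
\end{proof}

\subsection{Descent}

The inequality of Thm.~\ref{thm:ineq} bounds the genus of $C$ when $C\to C'$ is \'etale. For minimal sections we can reduce to this case.

\begin{prop}\label{prop:descent}
Let $B$ be a nonlinear curve of sections. Suppose that $E$ is stable and that $A_b$ is a subbundle for all $b\in B$. Factor $C\to C'$ as
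\[
C\stackrel{\rho}{\longrightarrow}C_0\longrightarrow C',
\]
where $\rho$ is surjective on fundamental groups and $C_0\to C'$ is \'etale. Then, after twisting $E$ by a line bundle, there is a bundle $E_0$ on $C_0$ with $E\cong\rho^*E_0$, and $\cA\subset p^*E$ is the pull-back of a family of line subbundles of $E_0$.
\end{prop}
\begin{proof}
After a twist we have $\cA=(\rho\times\mathrm{id})^*\cA_0$ for a line bundle $\cA_0$ on $C_0\times B$. Let $W$ be the direct image of $\cA_0^{-1}$ on $C_0$. By flat base change, $\rho^*W=p_*\cA^{-1}$. The surjection $p^*E^\vee\to\cA^{-1}$ induces a morphism
\[
E^\vee\longrightarrow\rho^*W,
\]
which is injective because $\phi_x$ is not constant. Let $W_1\subset W$ be the first term of the Harder-Narasimhan filtration, and put $\mu:=\mu(E^\vee)$ and $\mu_1:=\mu(\rho^*W_1)$. This filtration is compatible with $\rho^*$, so $\mu\leq\mu_1$.

Let $f$ be the class of a fibre of $p$. The morphism $p^*\rho^*W_1\to\cA^{-1}$ is nonzero. It remains nonzero on a general member of any very ample linear system on $C\times B$, and there its source is semistable. Hence
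\[
(c_1(\cA^{-1})-\mu_1f)\cdot\xi\geq 0
\]
for every ample class $\xi$, and so for every nef class. We apply this to $\xi:=c_1(\cA^{-1})-\mu f$. This class is the pull-back of \eqref{eq:nef} under the morphism $C\times B\to V$, so it is nef with $\xi^2=0$ and $\xi\cdot f=m$. We find $(\mu-\mu_1)m\geq 0$, that is, $\mu=\mu_1$.

Thus $E^\vee$ is a stable subsheaf of $\rho^*W_1$ of the same slope. By Lemma \ref{lem:desc} it is the pull-back of a subsheaf $E_0^\vee\subset W$. The evaluation map from $E_0^\vee$ to $\cA_0^{-1}$ on $C_0\times B$ pulls back to the surjection $p^*E^\vee\to\cA^{-1}$. It is therefore surjective, and its dual is the required family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $s=s(V)\geq 1$, the bundle $E$ is stable. Every point of $M(V)$ is a subbundle, because its saturation cannot have larger degree. Distinct points of $M(V)$ are not isomorphic: if there were two independent maps $A\to E$, then no nonzero combination of them could vanish anywhere, and we would have $E\cong A\oplus A$.

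Let $B$ be the normalization of an irreducible curve in $M(V)$. It satisfies the hypotheses of Prop.~\ref{prop:descent}. Put $V_0:=P(E_0)$. Pulling back a section along $\rho$ multiplies its self-intersection number by $\deg\rho$. Hence the descended sections are minimal, and $s=s_0\deg\rho$. They form a nonlinear curve of sections of $V_0$, whose associated curve is again $C'$. Since $C_0\to C'$ is \'etale, Thm.~\ref{thm:ineq} gives
\[
g(C_0)-1=\deg(C_0\to C')\,(g'-1)\leq\frac{s_0(s_0+1)}{2}-1.
\]
The inequality $s_0\leq g(C_0)$ is Nagata's theorem \cite{na}.

If $g(C_0)=\frac{s_0(s_0+1)}{2}$ and $s_0\geq 2$, then Prop.~\ref{prop:extremal} applies. If $s_0=1$, then $C_0$ is elliptic, and we embed it as a plane cubic. By Atiyah's classification there is only one ruled surface with invariant $1$ over $C_0$ \cite[Thm.~V.2.15]{ha}, and by Prop.~\ref{prop:plane} below it is $P(T_{\np^2}|_{C_0})$. The converse is the genus formula for plane curves.
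\end{proof}

\section{Isolated sections}

\subsection{A lemma on Koszul complexes}

The following is a form of the B\'ezoutian construction of Scheja and Storch \cite{ss}, in which there may be more equations than variables.

\begin{lem}\label{lem:koszul}
Let $R$ be the local ring of a closed point on a smooth variety of dimension $g\geq 1$. Let $e\in R^h$ be such that $S:=R/(e_1,\ldots,e_h)$ is nonzero and of finite length, and put $G:=R^h/Re$ and $T:=S\otimes_\nc R$. Suppose that $u_1,\ldots,u_g$ generate the kernel of the multiplication map $T\to S$, and that
\[
e=u_1b_1+\ldots+u_gb_g\qquad\text{with}\qquad b_l\in T^h.
\]
\begin{itemize}
\item[i)] The module $\Lambda^iG$ is torsion free for $i<g$.
\item[ii)] For every nonzero linear form $\lambda:S\to\nc$, the element
\[
(\lambda\otimes 1)(b_1\wedge\ldots\wedge b_g)\in\Lambda^gR^h
\]
has as its image in $\Lambda^gG$ a nonzero torsion element.
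\end{itemize}
\end{lem}
\begin{proof}
Let $K_\bullet$ be the Koszul complex of $e$ over $R$, and let $K^\bullet=(\Lambda^\bullet R^h,e\wedge)$ be its dual. Then $\Lambda^iG$ is the cokernel of $K^{i-1}\to K^i$. Its submodule $H^i(K^\bullet)$ has finite length, and the quotient embeds in $K^{i+1}$. So $H^i(K^\bullet)$ is the torsion submodule of $\Lambda^iG$.

The homology modules of $K_\bullet$ have finite length, so $\Ext^p_R(H_q(K_\bullet),R)=0$ for $p\neq g$. It follows that $H^i(K^\bullet)=0$ for $i<g$, which is i). It also follows that the augmentation $K_\bullet\to S$ induces an isomorphism
\begin{equation}\label{eq:ext}
\Ext^g_R(S,R)\stackrel{\cong}{\longrightarrow}H^g(K^\bullet).
\end{equation}

The local ring $T$ is Cohen-Macaulay of dimension $g$, so $u_1,\ldots,u_g$ is a regular sequence. Its Koszul complex $L_\bullet$ over $T$ is a resolution of $S$ by finite free $R$-modules. Writing $S^\vee=\Hom_\nc(S,\nc)$, we get
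\[
\Ext^g_R(S,R)=(S^\vee\otimes_\nc R)\otimes_TT/(u)=S^\vee,
\]
and the class of $\lambda\otimes 1$ corresponds to $\lambda$. The matrix $(b_1,\ldots,b_g)$ defines a morphism $K_\bullet\to L_\bullet$ compatible with the augmentations. In degree $g$ its dual sends $\lambda\otimes1$ to $(\lambda\otimes1)(b_1\wedge\ldots\wedge b_g)$. This element therefore represents the image of $\lambda$ under \eqref{eq:ext}, which proves ii).
\end{proof}

\subsection{Evaluation on fibres}

We show that the isolated sections have linearly independent images in a tensor product of $n+1+\delta$ fibres of $E$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $A_1,\ldots,A_r$ be the isolated points of defect at most $\delta$, let $S_1,\ldots,S_r$ be their local rings, and put $S:=\prod S_i$. We may assume $r\geq 1$. By Lemma \ref{lem:local}, the line bundles $A_i$ are pairwise non-isomorphic, and we may also assume $\delta\leq g-1-n$. Then
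\[
k:=n+1+\delta
\]
satisfies $1\leq k\leq g$. We have to show that $\dim S\leq 2^k$.

\smallskip\noindent
{\em Step 1: Choice of fibres.} Fix an index $j$, and let $R$, $e$, $h$ be as in Lemma \ref{lem:local} for $A=A_j$. Put
\[
G:=H^1(C_R,E\otimes\cP^{-1})=R^h/Re.
\]
For a point $q\in C$, simple principal parts at $q$ give a coboundary map
\[
\partial:E_q\otimes R\longrightarrow G,
\]
once $\cP^{-1}(q)$ is trivialized along $q$.

The ideal $(e_1,\ldots,e_h)$ is generated by $g+\delta$ elements. After a change of basis, $h-g-\delta=g-k$ of the coordinates of $e$ vanish, and we obtain a surjection $G\to R^{g-k}$. By Serre duality, a nonzero linear form on $H^1(E\otimes A_j^{-1})$ is a nonzero section of $E^\vee\otimes A_j\otimes K_C$. It does not vanish on $\partial v$ if $q$ and $v\in E_q$ are general. So for general points $q_{k+1},\ldots,q_g$ and general vectors $v_l\in E_{q_l}$, the elements $\partial v_l$ map to a basis of $R^{g-k}$. Then
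\[
G=G'\oplus R\,\partial v_{k+1}\oplus\ldots\oplus R\,\partial v_g,
\]
where the last $g-k$ summands are free. By Lemma \ref{lem:koszul}~i), the modules $\Lambda^iG'$ are torsion free for $i<g$. The torsion of $\Lambda^gG$ therefore lies in $\Lambda^gG'$. With $\eta:=\partial v_{k+1}\wedge\ldots\wedge\partial v_g$ we conclude:
\begin{equation}\label{eq:inj}
t\wedge\eta\neq 0\quad\text{for every nonzero torsion element } t\in\Lambda^gG.
\end{equation}

We choose the $q_l$ and $v_l$ so that this holds for all $j$ at once, and so that $v_l$ lies in none of the subbundles $A_i$. We add general points $q_1,\ldots,q_k$. All $g$ points are general, so $h^0(\OO(q_1+\ldots+q_g))=1$.

Let $\cA\subset E\otimes S$ be the universal subbundle over $\Spec S$. For $1\leq l\leq g$ let $a_l\in E_{q_l}\otimes S$ be a generator of its fibre at $q_l$. For $l>k$ we complete $v_l$ to a basis $v_l',v_l$ of $E_{q_l}$, and normalize the generator so that
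\begin{equation}\label{eq:norm}
a_l=v_l'+c_lv_l,\qquad c_l\in S.
\end{equation}

Suppose now that $\dim S>2^k$. Then there is a nonzero linear form $\lambda:S\to\nc$ which kills the $2^k$ coordinates of
\[
a_1\otimes\ldots\otimes a_k\in E_{q_1}\otimes\ldots\otimes E_{q_k}\otimes S.
\]
Fix $j$ with $\lambda|_{S_j}\neq 0$, let $R$ and $G$ be the corresponding ring and module, and put
\[
t:=\partial a_1\wedge\ldots\wedge\partial a_g\in S\otimes_\nc\Lambda^gG.
\]

\smallskip\noindent
{\em Step 2: $(\lambda\otimes1)(t)\wedge\eta=0$.} By \eqref{eq:norm},
\[
t\wedge\eta=(\partial a_1\wedge\ldots\wedge\partial a_k)\wedge(\partial v'_{k+1}\wedge\ldots\wedge\partial v'_g\wedge\eta).
\]
The second factor lies in $\Lambda^\bullet G$, and $\lambda\otimes 1$ kills the first.

\smallskip\noindent
{\em Step 3: $(\lambda\otimes1)(t)$ is a nonzero torsion element.} Let $t_i\in S_i\otimes\Lambda^gG$ be the components of $t$. Over the local ring $T_i:=S_i\otimes_\nc R$ consider the module
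\[
F_i:=H^1(C_{T_i},\cA\otimes\cP^{-1}).
\]
The generators $a_l$ have coboundaries $w_l\in F_i$, and the natural map $F_i\to S_i\otimes G$ sends $w_l$ to $\partial a_l$. Thus $t_i$ is the image of $w_1\wedge\ldots\wedge w_g\in\Lambda^gF_i$. The fibre of $F_i$ at the closed point is $H^1(A_i\otimes A_j^{-1})$. For $i\neq j$ it has dimension $g-1$, so $\Lambda^gF_i=0$ and $t_i=0$.

Now let $i=j$, and write $T:=T_j$. The fibre of $F_j$ is $H^1(\OO_C)$, and the $w_l$ form a basis of it because $h^0(\OO(\sum q_l))=1$. So the cohomology of $\cA\otimes\cP^{-1}$ is computed universally by a minimal complex
\[
T\stackrel{u}{\longrightarrow}T^g,
\]
in which the standard basis of $T^g$ maps to $w_1,\ldots,w_g$. Over a nonzero quotient ring of $T$, the vector $u$ vanishes if and only if $\cA\otimes\cP^{-1}$ has a section which is nonzero on the closed fibre. This happens exactly when the bundle is trivial, that is, when the two maps to $\Pic_C$ agree. Hence $u_1,\ldots,u_g$ generate the kernel of the multiplication map $T\to S_j$.

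The inclusion $\cA\subset E\otimes S$ induces a morphism of complexes from $T\stackrel{u}{\to}T^g$ to $T\stackrel{e}{\to}T^h$. In degree $0$ it is a unit, because $H^0(\OO_C)\to H^0(E\otimes A_j^{-1})$ is an isomorphism. After rescaling $u$ by this unit we have $e=\sum u_lb_l$, where $b_l\in T^h$ represents $\partial a_l$. So $t_j$ is the class of $b_1\wedge\ldots\wedge b_g$, and Lemma \ref{lem:koszul}~ii) applies to $\lambda|_{S_j}$.

\smallskip
Steps 2 and 3 contradict \eqref{eq:inj}. Hence $\dim S\leq 2^k$. The last assertion of the theorem follows, since a section with $H^0(N)=0$ is a reduced isolated point.
\end{proof}

\begin{cor}\label{cor:twog}
For every ruled surface $V$ over a curve of genus $g$ and every $n\geq 0$, the isolated points of $\Hilb^n_V$ have total length at most $2^g$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:local} we may assume $n\leq g-1$ and take $\delta=g-1-n$.
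\end{proof}

\section{Examples}

\subsection{Plane curves}

The following example is well known. We give the verification because it shows that Thm.~\ref{thm:A} is optimal.

\begin{prop}\label{prop:plane}
Let $C\subset\np^2$ be a smooth curve of degree $s+2\geq 3$. Then $V:=P(T_{\np^2}|_C)$ has invariant $s$ and infinitely many minimal sections. Every morphism $\rho$ as in Thm.~\ref{thm:A} is an isomorphism.
\end{prop}
\begin{proof}
The bundle $E:=T_{\np^2}(-1)|_C$ has degree $s+2$, is a quotient of $\OO_C^{\oplus3}$, and satisfies $H^0(E^\vee)=0$. Each quotient line bundle of $E$ is therefore generated and nontrivial. Its degree is at least the gonality of $C$, which is $s+1$ by Max Noether's theorem. So line subbundles of $E$ have degree at most $1$. A point $y\in C$ defines a section of $E$ with a simple zero at $y$ and no other zero, and hence a subbundle $\OO(y)$. This proves the first claim.

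A line bundle whose degree is the gonality has at most two independent sections. Hence every maximal subbundle of $E$ has a section, and is of the form $\OO(y)$. Given $\rho$, infinitely many of these classes lie in one coset of $\rho^*\Pic^0_{C_0}$, which forces $g(C_0)=g$. So $\rho$ is an isomorphism if $s\geq 2$. For $s=1$ this follows from $s=s_0\deg\rho$.
\end{proof}

\subsection{Covers of elliptic curves}

For $s=2$ the next result goes back to Lange and Narasimhan \cite{ln}.

\begin{prop}\label{prop:prime}
Let $s$ be a prime, and let $C$ be a curve of genus $g>\frac{s(s+1)}{2}$. For a ruled surface $V$ over $C$ the following are equivalent:
\begin{itemize}
\item[i)] $s(V)=s$, and $V$ has infinitely many minimal sections;
\item[ii)] $V\cong V_0\times_{C_0}C$, where $C\to C_0$ is a morphism of degree $s$ onto an elliptic curve and $s(V_0)=1$.
\end{itemize}
\end{prop}
\begin{proof}
Assume i) and apply Thm.~\ref{thm:A}. The bound on the genus gives $\deg\rho\geq 2$, so $\deg\rho=s$ and $s_0=g(C_0)=1$.

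Assume ii). The surface $V_0$ has infinitely many sections of self-intersection $1$, and they pull back to sections of self-intersection $s$. We show that these are minimal. Consider a section of $V$ of self-intersection $n$ which is not a pull-back. Since $s$ is prime, it maps birationally onto a curve $X\subset V_0$ of fibre degree $s$, with $-K_{V_0}\cdot X=n$. Since $K_{V_0}^2=0$, this gives $X^2=sn$. By adjunction $2g-2\leq(s-1)n$, and hence $n>s$.
\end{proof}

\subsection{Hyperelliptic curves}

\begin{prop}\label{prop:hyp}
Let $C\to\np^1$ be a double cover of genus $g$, and let $0\leq s\leq g-1$. There is a ruled surface $V$ over $C$ with $s(V)=s$ such that $M(V)$ consists of $2^{s+1}$ reduced points.
\end{prop}
\begin{proof}
Let $H$ be the pull-back of $\OO(1)$ to $C$, and let $x\mapsto\bar x$ be the covering involution. Put $r:=s+2$. Choose points $x_1,\ldots,x_r\in C$ with distinct images $t_1,\ldots,t_r\in\np^1$, and choose general points $z_1,\ldots,z_r\in\np^1$. Let $V$ be obtained from $C\times\np^1$ by elementary transformations at the points $(x_l,z_l)$.

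The sections of $V$ correspond to the morphisms $\psi:C\to\np^1$. With $I:=\{l\mid\psi(x_l)=z_l\}$, the normal bundle of such a section is
\[
N=\psi^*\OO(2)\otimes\OO\Big(\sum_{l\notin I}x_l-\sum_{l\in I}x_l\Big),\qquad\deg N=2\deg\psi+r-2|I|.
\]
If $\psi$ does not factor through the double cover, then $\deg\psi\geq g+1$ by the Castelnuovo-Severi inequality, and $\deg N\geq 2g-s>s$.

Now let $\psi$ come from a map $\np^1\to\np^1$ of degree $d\geq 0$. Such maps depend on $2d+1$ parameters, and the $z_l$ are general, so $|I|\leq 2d+1$. Thus $\deg N\geq s$, with equality exactly when $|I|=2d+1$.

Conversely, let $I$ be a subset with $2d+1$ elements. The points $(t_l,z_l)$, $l\in I$, lie on a divisor in the class of a graph of degree $d$, because this linear system has dimension $2d+1$. The divisor consists of a graph of some degree $d-c$ and of $c$ fibres. The graph contains at least $2d+1-c$ of the points, and at most $2(d-c)+1$, so $c=0$. It is unique, since two graphs of degree $d$ meet in only $2d$ points. Hence the minimal sections correspond to the $2^{r-1}=2^{s+1}$ subsets of odd cardinality.

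For such a section $N\cong H^{-1}(y_1+\ldots+y_r)$, where $y_l=\bar x_l$ for $l\in I$ and $y_l=x_l$ otherwise. If there were a divisor $D\in|N|$, then $\bar D+y_1+\ldots+y_r$ would belong to $|H^{s+1}|$. Since $s+1\leq g$, every member of this system is a sum of $s+1$ fibres. But the $y_l$ lie in $s+2$ distinct fibres. Hence $H^0(N)=0$, and $M(V)$ is reduced.
\end{proof}

So among ruled surfaces with given invariant $s$ and genus $g>s\geq 0$ for which $M(V)$ is finite and locally a complete intersection, the largest length of $M(V)$ is exactly $2^{s+1}$. Without the second hypothesis we have only the weaker bounds of Thm.~\ref{thm:B} and Cor.~\ref{cor:twog}. We expect the following:

\begin{conj}\label{conj:defect}
For every ruled surface $V$ and every $n\geq 0$, the isolated points of $\Hilb^n_V$ have total length at most $2^{n+1}$.
\end{conj}

\end{document}
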